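\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\AH}{\A_{\mathrm{H}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nrm}[1]{\lVert #1\rVert_\infty}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\neu}[1]{\uline{#1}}
\newcommand{\Sus}{\textit{Su}$^*$}

\title{Square Roots and Inverses in Ordered $^*$-Algebras:\\
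A Short Proof of the Characterization of \Sus-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A theorem of Sch\"otz states that, in a uniformly complete Archimedean ordered
  $^*$-algebra, six conditions on the existence of inverses, square roots, absolute
  values, suprema and infima are equivalent. This article gives a short,
  self-contained proof of the full theorem. The square root of an unbounded positive
  element is written down in closed form from a single binomial series. Applying
  this formula once more shows that coercive elements are invertible and can be
  cancelled from inequalities. In the converse direction, one identity yields both
  the convergence of the inverses of the truncations of a coercive element and the
  fact that their limit is its inverse. Neither $C^*$-algebra theory nor the
  Weierstra\ss{} approximation theorem is needed.
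\end{abstract}

\section{Introduction}

In a $C^*$-algebra, strictly positive elements have inverses, positive elements have
square roots, and Hermitian elements have absolute values. Similar statements hold for
uniformly complete Archimedean unital $f$-algebras, which are commutative but may
contain unbounded elements \cite{HP,BHP}. Ordered $^*$-algebras provide a framework
for both situations. Cimpri\v{c} \cite{Cim} showed that their order induces a
$C^*$-seminorm on the bounded elements. Sch\"otz \cite[Thm.~7.1]{Sch} proved that, for
uniformly complete Archimedean ordered $^*$-algebras, the existence of inverses, of
square roots and of suitable lattice operations all amount to the same thing. This
result underlies his definition of \Sus-algebras, whose functional calculus is
developed in \cite{SchCalc}.

The proof in \cite{Sch}, the only one known to us, rests on more than twenty auxiliary
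statements. Besides the $C^*$-algebra of bounded elements, it uses four separate
approximation arguments:
\begin{itemize}
  \item to pass from inverses of the elements $1+a^2$ to inverses of all coercive
    elements (Prop.~4.11);
  \item to cancel coercive factors from inequalities, by means of the Weierstra\ss{}
    theorem and a description of the polynomials that are positive on an interval
    (Lemma~4.7, Prop.~4.8);
  \item to construct square roots of unbounded elements (Lemma~6.5, Prop.~6.6);
  \item to construct inverses from infima (Lemma~4.10, Prop.~5.14).
\end{itemize}

Our purpose is to show that the first three can be replaced by a few lines of algebra
and that the fourth can be shortened. The main point is to construct square roots
\emph{first}. If $a\ge0$ and $d=1+a^2$ is invertible, then $d^{-1}a\,d^{-1}$ lies
between $0$ and $1$, and
\[
  \sqrt a = t\,d\,t
  \qquad\text{with}\qquad
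  t=(d^{-1}a\,d^{-1})^{1/4},
\]
where $t$ is given by the binomial series. Once square roots are available, every
$a\ge1$ factors as $(h+\I)^*(h+\I)$ with $h=\sqrt{a-1}$. Invertibility and cancellation
can be read off from this. For the converse, the inverses $r_n$ of the truncations
$u_n$ of $a\ge 1$ at height $n$ satisfy the identity $a r_n-1=(a-u_n)/n$, which
controls the whole limit process.

Several ingredients are not new. The inequalities in Section~\ref{sec:bounded} come
from \cite{Cim,Sch} and are proved again here. The binomial series is a classical way
to take roots of bounded positive operators \cite[Sec.~VI.4]{RS}. Reduction to bounded
elements by means of $(1+a^2)^{-1}$ is familiar from generalized $B^*$-algebras
\cite{Dix}, and conjugation with an inverse is used for this purpose in
\cite[Prop.~4.11]{Sch} and \cite[Sec.~3]{SchCalc}. The sequence $(r_n)$ is the one
from \cite[Prop.~5.14]{Sch}; inversion by truncation is also a standard device for
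$f$-algebras, cf.~\cite{HP}. The contribution here lies in the order of the
implications and in the direct arguments of Sections~\ref{sec:roots}
and~\ref{sec:inverses}. No result from these references is assumed.

Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:bounded}
attaches a commutative Banach algebra to each Hermitian element.
Section~\ref{sec:roots} leads from inverses to square roots, and
Section~\ref{sec:inverses} from infima back to inverses. The two are combined in
Section~\ref{sec:su} to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

The terminology is that of \cite{Sch}. All $^*$-algebras are complex, associative and
unital, and scalars are identified with multiples of the unit. We write $\AH$ for the
set of Hermitian elements of $\A$, and $\NN=\{1,2,\dots\}$.

An \neu{ordered $^*$-algebra} is a $^*$-algebra $\A$ with a translation-invariant
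partial order on $\AH$ in which $1\ge0$, and in which $a\ge0$ implies $c^*a\,c\ge0$ for
every $c\in\A$. In particular $c^*c\ge 0$, and inequalities can be multiplied by
non-negative real numbers. An element $a\in\AH$ is \neu{coercive} if $a\ge\epsilon$ for
some real $\epsilon>0$. The algebra $\A$ is called
\begin{itemize}
  \item \neu{Archimedean} if, for $v,w\in\AH$, the validity of $v\le\epsilon w$ for
    all $\epsilon>0$ implies $v\le0$;
  \item \neu{symmetric} if each of its coercive elements is invertible;
  \item \neu{radical} if $ab\ge0$ implies $b\ge0$ for all commuting $a,b\in\AH$ with
    $a$ coercive.
\end{itemize}
In the Archimedean case, $\pm v\le\epsilon w$ for all $\epsilon>0$ therefore forces
$v=0$. For $a\in\A$ put
\begin{equation}
  \nrm{a}:=\inf\{\,\lambda>0 \mid a^*a\le\lambda^2\,\}\in[0,\infty].
\end{equation}
An Archimedean ordered $^*$-algebra is \neu{uniformly complete} if for every sequence
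with $\nrm{a_n-a_m}\to0$ as $m,n\to\infty$ there is an $a\in\A$ with $\nrm{a-a_n}\to0$.

Let $S\subseteq\AH$ be a set of pairwise commuting elements. Its commutant $S'$ and its
bicommutant $S''$ are unital subalgebras stable under the involution. The algebra $S''$
is commutative and contains $S$. It also contains the inverse of each of its elements
that is invertible in $\A$, and $T\subseteq S''$ implies $T''\subseteq S''$.

Finally, let $\A$ be radical and Archimedean, and let $a,b\in\AH$ commute. Each symbol
in the left column denotes a Hermitian element $x$ with the properties listed next to
it, provided that there is one:
\[
\begin{array}{llll}
  \sqrt a\ \ (a\ge 0): & x\in\{a\}'',   & x\ge0,     & x^2=a,\\[2pt]
  \abs a:              & x\in\{a\}'',   & x\ge0,     & x^2=a^2,\\[2pt]
  a\vee b:             & x\in\{a,b\}'', & 2x\ge a+b, & (x-a)(x-b)=0,\\[2pt]
  a\wedge b:           & x\in\{a,b\}'', & 2x\le a+b, & (x-a)(x-b)=0.
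\end{array}
\]
The equation in the last two rows is equivalent to $(a+b-2x)^2=(a-b)^2$. Uniqueness of
$x$ will follow from Lemma~\ref{lem:squares}.

\section{Bounded Elements of a Bicommutant}\label{sec:bounded}

We need two elementary lemmas on inequalities. For the first, compare
\cite[Lemma~3.1]{Cim} and \cite[Prop.~4.2]{Sch}; the second is a form of
\cite[Lemma~3.15]{Sch}.

\begin{lemma}\label{lem:squares}
  Let $\A$ be an ordered $^*$-algebra and $x\in\AH$.
  \begin{enumerate}
    \item For real $\lambda>0$, one has $x^2\le\lambda^2$ if and only if
      $\pm x\le\lambda$.
    \item If $\A$ is radical and Archimedean, and if $w\ge0$ commutes with $x$ and
      satisfies $x^2\le w^2$, then $\pm x\le w$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Every $v\in\AH$ that commutes with $x$ satisfies
  \begin{align*}
    2v(v\pm x)&=(v\pm x)^2+(v^2-x^2),\\
    2v(v^2-x^2)&=(v+x)(v-x)(v+x)+(v-x)(v+x)(v-x).
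  \end{align*}
  Taking $v=\lambda$ gives (i). For (ii), take the coercive element $v=w+\epsilon$ with
  $\epsilon>0$. Then $v^2\ge w^2\ge x^2$, so $v(v\pm x)\ge0$ by the first identity, and
  $w+\epsilon\pm x\ge0$ because $\A$ is radical. The Archimedean property
  removes~$\epsilon$.
\end{proof}

By (ii), commuting positive elements with equal squares coincide in a radical
Archimedean ordered $^*$-algebra. This gives the uniqueness of $\sqrt a$, $\abs a$,
$a\vee b$ and $a\wedge b$.

\begin{lemma}\label{lem:small}
  Let $\A$ be an ordered $^*$-algebra, $c,y\in\A$ and $\nrm{y}<\epsilon$. Then
  \begin{equation}
    \pm(c^*y+y^*c)\le\epsilon\,(1+c^*c).
  \end{equation}
\end{lemma}
\begin{proof}
  Expand $(y\mp\epsilon c)^*(y\mp\epsilon c)\ge0$, use $y^*y\le\epsilon^2$, and divide
  by $\epsilon$.
\end{proof}

\begin{proposition}\label{prop:banach}
  Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra and $a\in\AH$. Then
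  \begin{equation}
    \B_a:=\{\,x\in\{a\}''\cap\AH \mid \nrm{x}<\infty\,\}
  \end{equation}
  is a commutative unital real Banach algebra with norm $\nrm{\,\cdot\,}$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:squares}\,(i), $\nrm{x}=\inf\{\,\lambda>0\mid\pm x\le\lambda\,\}$
  for Hermitian $x$. So $\nrm{\,\cdot\,}$ is subadditive and absolutely homogeneous on
  $\AH$, and by the Archimedean property it vanishes only at $0$. If $x,y\in\B_a$
  satisfy $x^2\le\lambda^2$ and $y^2\le\mu^2$, then $(xy)^2=y\,x^2y\le\lambda^2\mu^2$.
  Thus $\B_a$ is a normed algebra.

  A Cauchy sequence $(x_n)$ in $\B_a$ has a limit $x\in\A$. Let $c\in\{a\}'$ be
  Hermitian and $\epsilon>0$. Apply Lemma~\ref{lem:small} to $\I c$ and $y=x-x_n$ with
  $n$ large. Since $x_n$ is Hermitian and commutes with $c$, it drops out, leaving
  \[
    \pm\I\,(x^*c-c\,x)\le\epsilon\,(1+c^2).
  \]
  Hence $x^*c=c\,x$. The choice $c=1$ shows that $x$ is Hermitian. As $\{a\}'$ is
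  spanned by its Hermitian elements, it follows that $x\in\{a\}''$. Finally,
  $\nrm{x}\le\nrm{x-x_n}+\nrm{x_n}<\infty$ for large $n$.
\end{proof}

\begin{corollary}\label{cor:series}
  In the setting of Proposition~\ref{prop:banach}, let $x\in\{a\}''\cap\AH$.
  \begin{enumerate}
    \item If $0\le x\le1$, then $x=t^4$ for some $t\in\B_a$.
    \item If $1\le x\le n$ for some $n\in\NN$, then $x$ has an inverse in $\B_a$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In (i), $\nrm{x-1}\le1$. Since $\sum_k\bigl|\binom{1/4}{k}\bigr|<\infty$, the
  binomial series $t:=\sum_{k\ge0}\binom{1/4}{k}(x-1)^k$ converges absolutely in
  $\B_a$, and taking Cauchy products gives $t^4=x$. In (ii),
  $\nrm{1-x/n}\le1-1/n$, so the Neumann series inverts $x/n$.
\end{proof}

\section{Square Roots}\label{sec:roots}

In this section $\A$ is not assumed to be radical; this is part of the conclusion.

\begin{proposition}\label{prop:roots}
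  Let $\A$ be a uniformly complete Archimedean ordered $^*$-algebra in which $h\pm\I$
  is invertible for every $h\in\AH$. Then each $a\ge0$ is the square of a positive
  element of $\{a\}''$, and $\A$ is symmetric and radical.
\end{proposition}
\begin{proof}
  Let $a\ge0$. The element $d:=1+a^2=(a+\I)(a-\I)$ is positive and invertible, and
  $d^{-1}\in\{a\}''\cap\AH$. From $d^2-a=(1-a/2)^2+\tfrac74a^2+a^4\ge0$ we get
  \[
    0\le d^{-1}a\,d^{-1}\le1 .
  \]
  By Corollary~\ref{cor:series}\,(i) there is a $t\in\B_a$ with $t^4=d^{-1}a\,d^{-1}$.
  Then $t\,d\,t$ is a positive element of the commutative algebra $\{a\}''$, and
  $(t\,d\,t)^2=t^4d^2=a$.

  Now let $a$ be coercive. After rescaling we may assume that $a\ge1$. By the first
  part, $a-1=h^2$ for some Hermitian $h\in\{a\}''$. So
  \[
    a=z^*z\qquad\text{with the invertible element}\qquad z:=h+\I\in\{a\}'' ,
  \]
  and $a$ is invertible. If $b\in\AH$ commutes with $a$, then it commutes with $z$, so
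  $ab=z^*b\,z$. Therefore $ab\ge0$ implies $b=(z^{-1})^*\,ab\,z^{-1}\ge0$.
\end{proof}

\section{Inverses}\label{sec:inverses}

For the way back, it is enough to be able to truncate coercive elements.

\begin{proposition}\label{prop:inverses}
  Let $\A$ be a radical, uniformly complete Archimedean ordered $^*$-algebra in which
  $a\wedge1$ exists for every coercive $a$. Then $\A$ is symmetric.
\end{proposition}
\begin{proof}
  It suffices to invert a given $a\ge1$. For $n\in\NN$ put
  $u_n:=n\bigl((a/n)\wedge1\bigr)\in\{a\}''\cap\AH$. By the definition of $\wedge$,
  \begin{equation}\label{eq:trunc}
    w_n:=a+n-2u_n\ge0
    \qquad\text{and}\qquad
    (a-u_n)(n-u_n)=0 .
  \end{equation}
  Thus $w_n^2=(a-n)^2\le(a+n-2)^2$, the difference of the last two terms being
  $4(n-1)(a-1)$. Lemma~\ref{lem:squares}\,(ii) gives $\pm(a-n)\le w_n\le a+n-2$, that is,
  \[
    1\le u_n\le n\qquad\text{and}\qquad u_n\le a .
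  \]
  By Corollary~\ref{cor:series}\,(ii), $u_n$ has an inverse $r_n\in\B_a$. Multiplying
  the equation in \eqref{eq:trunc} by $r_n/n$ yields $a r_n-1=(a-u_n)/n$, and so
  \begin{equation}\label{eq:key}
    0\le a r_n-1\le a/n .
  \end{equation}

  Subtracting two instances of \eqref{eq:key} gives $a\,(r_n-r_m)\le a/n$ for all
  $m,n\in\NN$. As $\A$ is radical, $r_n-r_m\le1/n$ for all $m,n\in\NN$. Hence $(r_n)$ is
  a Cauchy sequence and has a limit $r\in\B_a$. Given $\epsilon>0$, choose
  $n\ge1/\epsilon$ with $\nrm{r-r_n}<\epsilon$. Lemma~\ref{lem:small} with $c=a$ and
  \eqref{eq:key} show that
  \[
    \pm(ar-1)=\pm a\,(r-r_n)\pm(ar_n-1)\le\tfrac{\epsilon}{2}(1+a^2)+\epsilon a .
  \]
  By the Archimedean property, $ra=ar=1$.
\end{proof}

\section{\texorpdfstring{\Sus}{Su*}-Algebras}\label{sec:su}

The remaining implications are purely algebraic.

\begin{theorem}[Sch\"otz {\cite[Thm.~7.1]{Sch}}]\label{thm:main}
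  For a uniformly complete Archimedean ordered $^*$-algebra $\A$, each of the following
  conditions implies all the others:
  \begin{enumerate}
    \item For every $a\in\AH$, both $a+\I$ and $a-\I$ are invertible.
    \item $\A$ is symmetric.
    \item $\A$ is radical, and every $a\ge0$ has a square root $\sqrt a$.
    \item $\A$ is radical, and every $a\in\AH$ has an absolute value $\abs a$.
    \item $\A$ is radical, and $a\vee b$ and $a\wedge b$ exist whenever $a,b\in\AH$
      commute.
    \item $\A$ is radical, and $a\wedge1$ exists whenever $a$ is coercive.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:roots} gives (i)$\implies$(iii). For (iii)$\implies$(iv), take
  $\abs a=\sqrt{a^2}$, which lies in $\{a^2\}''\subseteq\{a\}''$. For
  (iv)$\implies$(v), consider
  \[
    x_\pm:=\tfrac12\bigl(a+b\pm\abs{a-b}\bigr)\in\{a,b\}''\cap\AH .
  \]
  These elements satisfy $2x_-\le a+b\le2x_+$ and $(a+b-2x_\pm)^2=(a-b)^2$, so
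  $x_+=a\vee b$ and $x_-=a\wedge b$. Condition (vi) is a special case of (v), and
  (vi)$\implies$(ii) is Proposition~\ref{prop:inverses}. Finally, (ii)$\implies$(i)
  holds because $a+\I$ and $a-\I$ commute and their product $1+a^2$ is coercive.
\end{proof}

The algebras with these properties are the \neu{\Sus-algebras} of \cite{Sch}.
Completeness entered the proof through the binomial series in
Proposition~\ref{prop:roots}, and through the Neumann series and the sequence $(r_n)$
in Proposition~\ref{prop:inverses}. Neither proposition holds without it:

\begin{example}
  Consider two algebras of complex-valued functions of $s\in\RR$, both with the
  pointwise order. The rational functions without real poles satisfy (i), but $s^2$ has
  no positive square root among them. The continuous piecewise polynomial functions
  with finitely many pieces satisfy (vi), but $1+s^2$ has no inverse among them.
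\end{example}

\begin{thebibliography}{9}

\bibitem{BHP}
F.~Beukers, C.~B.~Huijsmans, B.~de~Pagter,
\emph{Unital embedding and complexification of $f$-algebras},
Math. Z. \textbf{183} (1983), 131--144.

\bibitem{Cim}
J.~Cimpri\v{c},
\emph{A representation theorem for Archimedean quadratic modules on $^*$-rings},
Canad. Math. Bull. \textbf{52} (2009), 39--52.

\bibitem{Dix}
P.~G.~Dixon,
\emph{Generalized $B^*$-algebras},
Proc. London Math. Soc. (3) \textbf{21} (1970), 693--715.

\bibitem{HP}
C.~B.~Huijsmans, B.~de~Pagter,
\emph{Ideal theory in $f$-algebras},
Trans. Amer. Math. Soc. \textbf{269} (1982), 225--245.

\bibitem{RS}
M.~Reed, B.~Simon,
\emph{Methods of Modern Mathematical Physics I: Functional Analysis},
Academic Press, 1972.

\bibitem{Sch}
M.~Sch\"otz,
\emph{Equivalence of order and algebraic properties in ordered $^*$-algebras},
Positivity \textbf{25} (2021), 883--909; arXiv:1811.04878.
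Statement numbers refer to the arXiv version dated June 2020.

\bibitem{SchCalc}
M.~Sch\"otz,
\emph{Universal continuous calculus for \Sus-algebras},
arXiv:1901.04076.

\end{thebibliography}
\end{document}
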